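\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qedbox}{\hspace{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\bf Dark soliton solutions of the Fokas-Lenells derivative nonlinear\\
Schr\"odinger equation: completeness and sharp amplitude bounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\leftline{\bf Abstract}
\noindent Matsuno ({\it J. Phys. A: Math. Theor.} {\bf 45} (2012) 475202) obtained a determinantal $N$-soliton solution of the Fokas-Lenells equation which describes dark and bright solitons on a stable plane wave. We show that this formula is complete: every smooth solution of the equation, whatever its boundary behavior, is a limit of these $N$-soliton solutions, locally uniformly with all derivatives. More precisely, fix the plane wave and a set of solitons with distinct velocities, and vary only the choice of finitely many of them and their positions. If the dark and bright solitons, ordered by speed, alternate infinitely often, the resulting family is dense in the set of all smooth solutions. Otherwise its closure is compact. We also find the exact maximal amplitude of the $N$-soliton solution for all admissible parameters. It yields a sharp bound which depends on the number of alternations and not on $N$.

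\section*{1. Introduction}

The Fokas-Lenells (FL) equation is an integrable model for short pulses in optical fibers, and is the first negative flow of the derivative nonlinear Schr\"odinger (NLS) hierarchy [1--3]. We write it as
\[ u_{xt}=u-2\ii|u|^2u_x. \tag{1.1} \]
It has the plane wave solution
\[ u_0=\rho\,\ee^{\ii\theta},\qquad \theta=\kappa x-(\kappa^{-1}+2\rho^2)t. \tag{1.2} \]
Throughout, $\rho>0$ and $\kappa$ are fixed and satisfy the stability condition $\kappa(1+\kappa\rho^2)>0$. Dark solitons on this background were found by Vekslerchik [4]. Using the bilinear method, Matsuno [5] proved the formula
\[ u_N=\rho\,\ee^{\ii\theta}\frac gf,\qquad
f=\left|\left(\delta_{jk}+\frac{\kappa-\ii p_j}{p_j+p_k^*}z_jz_k^*\right)_{1\le j,k\le N}\right|, \tag{1.3a} \]
\[ g=\left|\left(\delta_{jk}-\frac{\kappa+\ii p_k^*}{p_j+p_k^*}\frac{p_j}{p_k^*}z_jz_k^*\right)_{1\le j,k\le N}\right|,\qquad
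z_j=\exp\left(p_jx+\frac{\kappa\rho^2}{p_j}t+\theta_{j0}\right). \tag{1.3b} \]
Here the asterisk denotes complex conjugation, the real constants $\theta_{j0}$ fix the positions of the solitons, and the $p_j$ are {\it admissible}, that is,
\[ \kappa\rho^2|p_j+\ii\kappa|^2=(1+\kappa\rho^2)|p_j|^2,\qquad \re p_j\ne0. \tag{1.4} \]
The $j$th soliton depends on $x+c_jt$, where $c_j=\kappa\rho^2/|p_j|^2$. We always take the velocities to be distinct. The soliton is {\it dark} if $\epsilon_j=\sgn(\kappa\re p_j)$ equals $1$, and {\it bright} (or anti-dark) if $\epsilon_j=-1$.

Later work has enlarged the list of explicit solutions. It includes multi-component versions of (1.3) [6, 7], inverse scattering with nonzero boundary conditions [8], a vectorial Darboux transformation which recovers the known classes of solitons [9], and localized waves on elliptic backgrounds [10]. For each $N$, these constructions give a finite-dimensional family of special solutions.

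In this paper we ask which solutions are reached by (1.3) as $N\to\infty$. The closest earlier result is due to Lundina and Marchenko [11]. They proved that the dark multisolitons of the defocusing NLS equation on a fixed background are uniformly bounded with all their derivatives, so that their closure is compact. Limits of solitons of the Korteweg-de Vries and Benjamin-Ono equations are studied in [12--14]. Since the parameters (1.4) lie on a fixed circle, one might expect compactness here too.

We prove instead that the closure of (1.3) contains {\it every} smooth solution of (1.1). We also determine exactly which sets of parameters have this property: those in which dark and bright solitons alternate infinitely often. For all other sets the closure is compact. In addition, we compute the maximal amplitude of (1.3) for arbitrary $N$, which was given in [5] for $N=1$. To our knowledge these results are new.

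Several of the tools are known. Elementary Darboux transformations for this spectral problem are treated in [15--17]. The loop algebra structure of dressing transformations [18] and the completeness of squared eigenfunctions [19] are classical themes, and the use of commutators to reach new directions comes from control theory. Maximal amplitudes of finite-gap solutions of the focusing NLS and derivative NLS equations were found by Bertola and Tovbis [20] and by Wright [21], and we follow them in looking for critical points with respect to the phases. We prove all the versions of these tools that we need.

Section 2 represents (1.3) by Darboux transformations and derives a sign rule which separates dark from bright solitons. Section 3 states the main theorem and proves completeness. Section 4 treats the maximal amplitude and compactness. Section 5 contains concluding remarks.

\section*{2. Exact method of solution}

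In this section we rederive (1.3) in a form that remains useful when $N$ is large.

\subsection*{\it 2.1. Elementary transformation}

For $\nu=\pm1$, the equation
\[ \nu u_{xt}=u-2\ii|u|^2u_x \tag{2.1} \]
is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_t=\nu V\Psi$, where
\[ U=\frac{\ii\zeta^2}{2}\sigma_3+\zeta\begin{pmatrix}0&u_x\\u_x^*&0\end{pmatrix},\qquad
V=-\ii\left(\frac1{2\zeta^2}+|u|^2\right)\sigma_3+\frac\ii\zeta\begin{pmatrix}0&u\\-u^*&0\end{pmatrix} \tag{2.2} \]
and $\sigma_3={\rm diag}(1,-1)$. We put $\lambda=\zeta^2$. For real $\zeta$, the matrices $U$ and $V$ belong to $su(1,1)$, so $|\Psi_1|^2-|\Psi_2|^2$ is constant.

A {\it seed} for $u$ at $\eta>0$ is a function $s=\Psi_1/\Psi_2$, where $\Psi$ is a nonzero solution at $\zeta=\eta$ with $|\Psi_1|=|\Psi_2|$. It is smooth and unimodular. It is determined by its value at the origin, which may be any point of the unit circle, and it satisfies
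\[ s_x=\ii\eta^2s+\eta u_x-\eta u_x^*s^2,\qquad
\nu s_t=\frac\ii\eta(u+u^*s^2)-\ii(\eta^{-2}+2|u|^2)s. \tag{2.3} \]

\noindent{\bf Proposition 2.1.} {\it Let $u$ solve (2.1), let $s$ be a seed at $\eta$, and put
\[ \tilde u=u^*-\frac{s^*}{\eta},\qquad T=\begin{pmatrix}\zeta s^*&-\eta\\-\eta&\zeta s\end{pmatrix}. \tag{2.4} \]
Then $\tilde u$ solves (2.1) with $\nu$ replaced by $-\nu$, and $T$ maps solutions of the linear system of $u$ to solutions of that of $\tilde u$.}

\medskip
\noindent{\bf Proof.} From (2.3) and $|s|=1$ we obtain
\[ s\tilde u_x=s^*u_x+\ii\eta,\qquad \nu s_t=-\ii(|u|^2+|\tilde u|^2)s. \tag{2.5} \]
The first row of $T_x+TU-\tilde UT$ has the entries
\[ \zeta(s_x^*-\eta u_x^*+\eta\tilde u_x),\qquad \zeta^2(s^*u_x+\ii\eta-s\tilde u_x). \]
The first row of $\nu T_t+TV+\tilde VT$ has the entries
\[ \zeta\{\nu s_t^*-\ii(|u|^2+|\tilde u|^2)s^*\}+\frac\ii\zeta\{\eta(u^*-\tilde u)-s^*\},\qquad
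\ii\{us^*+\tilde us+\eta(|\tilde u|^2-|u|^2)\}. \]
All four vanish by (2.4) and (2.5). For real $\zeta$, the second rows consist of their complex conjugates. Since $\det T=\zeta^2-\eta^2\not\equiv0$, the transformed system is compatible. \qedbox

A second seed $s'$ at $\eta'\ne\eta$ is carried to the seed
\[ \frac{\eta's^*s'-\eta}{\eta's-\eta s'} \tag{2.6} \]
for $\tilde u$. As a function of $s'$, (2.6) is a diffeomorphism of the unit circle. If $s=\pm1$, it fixes both $1$ and $-1$.

Now let $u$ solve (1.1), let $N=2n$, and take seeds $s_j$ at distinct points $\eta_j$ $(j=1,\dots,N)$. Put $\lambda_j=\eta_j^2$ and $\xi_j=1/\eta_j$. Apply proposition 2.1 successively, and let $\hat s_j$ be the image of $s_j$ after $j-1$ steps. We obtain the smooth solution
\[ u^{[N]}=u-\xi_1\hat s_1-\xi_2\hat s_2^*-\xi_3\hat s_3-\dots-\xi_N\hat s_N^* \tag{2.7} \]
of (1.1).

Let ${\cal T}$ be the product of the $N$ matrices (2.4). Its determinant is $\prod_j(\lambda-\lambda_j)$, and it annihilates $(s_j,1)^T$ at $\zeta=\eta_j$. For real $\zeta$ we have ${\cal T}_{22}={\cal T}_{11}^*$ and ${\cal T}_{21}={\cal T}_{12}^*$. Multiplying the factors in pairs shows that the first row is $(\alpha(\lambda),\zeta\beta(\lambda))$, with polynomials satisfying
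\[ \deg\alpha=n,\qquad \deg\beta<n,\qquad \alpha(0)=\prod_j\eta_j,\qquad \frac{\beta(0)}{\alpha(0)}=u^{[N]}-u. \tag{2.8} \]

\noindent{\bf Lemma 2.1.} {\it Fix $(x,t)$. Suppose that $\deg\hat\alpha\le n$, $\deg\hat\beta<n$ and $\hat\alpha(\lambda_j)s_j+\eta_j\hat\beta(\lambda_j)=0$ for all $j$. Then $(\hat\alpha,\hat\beta)$ is a constant multiple of $(\alpha,\beta)$.}

\medskip
\noindent{\bf Proof.} The polynomial $\hat\alpha\beta-\hat\beta\alpha$ has degree less than $N$ and vanishes at all $\lambda_j$, so it is zero. A common zero of $\alpha$ and $\beta$ would be some $\lambda_j$. Then ${\cal T}(\eta_j)=0$, which is impossible because the zeros of $\det{\cal T}$ are simple. Hence $\alpha$ divides $\hat\alpha$, and $\deg\alpha=n$ gives the result. \qedbox

\subsection*{\it 2.2. The plane wave and the sign rule}

Define
\[ \rho_n=\rho\quad(n\ {\rm even}),\qquad \rho_n=\sqrt{\rho^2+\kappa^{-1}}\quad(n\ {\rm odd}),\qquad \xi_\pm=|\rho_1\pm\rho|. \tag{2.9} \]
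Put $p_j=-\ii\kappa\rho y_j$. The equation in (1.4) is equivalent to each of the relations
\[ y_j^*(y_j+\kappa\rho)=\kappa(1-\rho y_j),\qquad |1-\rho y_j|=\rho_1|y_j|,\qquad
y_j=\kappa(\rho_1\ee^{\ii\gamma_j}-\rho), \tag{2.10} \]
with $\gamma_j$ real. We take $\eta_j=|y_j|$. Then
\[ \xi_j=\sqrt{\kappa c_j}\in(\xi_-,\xi_+),\qquad \re y_j=\frac{\kappa-\lambda_j}{2\kappa\rho},\qquad
\epsilon_j=\sgn\im y_j=\sgn(\kappa\sin\gamma_j). \tag{2.11} \]
Thus each value in $(\xi_-,\xi_+)$ corresponds to one dark and one bright soliton, with complex conjugate values of $y_j$.

For $u=u_0$, a fundamental matrix of the linear system is
\[ \ee^{\ii\theta\sigma_3/2}\exp\left\{\left(x+\frac t{\kappa\lambda}\right)M_0\right\},\qquad
M_0=\ii\begin{pmatrix}(\lambda-\kappa)/2&\kappa\rho\zeta\\-\kappa\rho\zeta&-(\lambda-\kappa)/2\end{pmatrix}. \tag{2.12} \]
At $\zeta=\eta_j$, the vectors $(\eta_j,y_j)^T$ and $(\eta_j,y_j^*)^T$ are eigenvectors of $M_0$ with eigenvalues $-\re p_j$ and $\re p_j$. The seeds are therefore
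\[ s_j=\ee^{\ii\theta}\frac{\eta_j}{y_j}\,\frac{1+r_jy_j}{1+r_jy_j^*},\qquad
r_j=r_{j0}\,\ee^{2(\re p_j)(x+c_jt)},\quad r_{j0}\in{\mathbb R}\cup\{\infty\}. \tag{2.13} \]
The sign of $r_j$ can be read off from the function
\[ \Delta(s,\eta)=\eta\re(\ee^{-\ii\theta}s)-\frac{\kappa-\eta^2}{2\kappa\rho},\qquad\text{since}\quad
\Delta(s_j,\eta_j)=\frac{2r_j(\im y_j)^2}{|1+r_jy_j|^2}. \tag{2.14} \]
We call an index {\it idle} if $r_j=0$. For an idle index we also allow $y_j$ to be one of the two real points of the circle (2.10).

\medskip
\noindent{\bf Proposition 2.2.} {\it Let $N$ be even and let the $\eta_j$ be distinct. Suppose that every index which is not idle satisfies the sign rule
\[ \sgn\Delta(s_j,\eta_j)=\epsilon_j\prod_{k\ne j}\sgn(\eta_k-\eta_j). \tag{2.15} \]
Then the transform (2.7) of the plane wave is
\[ u_0^{[N]}=\Gamma\rho\,\ee^{\ii\theta}\frac gf,\qquad \Gamma=\prod_{j=1}^N\Gamma(y_j),\qquad \Gamma(y)=\frac{\rho y-1}{\rho_1y}, \tag{2.16} \]
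where $f$ and $g$ are given by (1.3) with the idle indices omitted. Moreover, $|\Gamma(y_j)|=1$ and $f$ has no zeros. The seeds $s_j$ satisfying (2.15) correspond bijectively to the values $\theta_{j0}\in\mathbb R$.}

\medskip
\noindent{\bf Proof.} The rational function $\lambda(y)=\kappa y(1-\rho y)/(y+\kappa\rho)$ has degree two, and $\lambda(y_j)=\lambda(y_j^*)=\lambda_j$. For $\deg\hat\alpha\le n$ and $\deg\hat\beta<n$, put
\[ F(y)=\hat\alpha(\lambda(y))+\ee^{-\ii\theta}y\,\hat\beta(\lambda(y)). \]
The map $(\hat\alpha,\hat\beta)\mapsto(y+\kappa\rho)^nF$ is injective, since a generic $\lambda$ has two preimages. By counting dimensions, it maps onto the polynomials of degree at most $N$. We may thus use coordinates $\tau_0,\dots,\tau_N$ defined by
\[ F(y)=R(y)\left(\tau_0+\sum_{k=1}^N\frac{\tau_ky}{y-y_k}\right),\qquad R(y)=\frac{\prod_k(y-y_k)}{(y+\kappa\rho)^n}. \]
By (2.13), the conditions of lemma 2.1 read $F(y_j)+r_jy_jF(y_j^*)=0$. For idle indices this says $\tau_j=0$. For the others it says
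\[ \tau_j+\sum_k\frac{C_j\tau_k}{y_j^*-y_k}=-\frac{C_j}{y_j^*}\tau_0,\qquad C_j=\frac{r_jy_j^*R(y_j^*)}{R'(y_j)}. \tag{2.17} \]

From (2.10) we have $y_j^*\ee^{\ii\gamma_j}=(1-\rho y_j)/\rho_1$ and
\[ \frac{R(y_j^*)}{R'(y_j)}=-2\ii\kappa\rho_1\ee^{\ii\gamma_j}\Pi_j\sin\gamma_j,\qquad
\Pi_j=\prod_{k\ne j}\frac{\sin\frac12(\gamma_k+\gamma_j)}{\sin\frac12(\gamma_k-\gamma_j)}. \]
The $k$th factor of $\Pi_j$ has the sign of $\cos\gamma_j-\cos\gamma_k=(\lambda_k-\lambda_j)/(2\kappa^2\rho\rho_1)$. Hence (2.15) is exactly the condition that the equation
\[ |z_j|^2=2\kappa\rho\,r_j\Pi_j\sin\gamma_j \]
define a real constant $\theta_{j0}$. This is the asserted bijection, and it gives
\[ C_j=-\frac\ii\rho(1-\rho y_j)|z_j|^2. \]

Now use $p_j+p_k^*=\ii\kappa\rho(y_k^*-y_j)$ in (1.3), transpose, and conjugate by diagonal matrices. The result is
\[ f=\left|\left(\delta_{jk}+\frac{C_j}{y_j^*-y_k}\right)\right|,\qquad
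g=\left|\left(\delta_{jk}+\frac{C_j}{y_j^*-y_k}\,\frac{y_k(1-\rho y_j^*)}{y_j^*(1-\rho y_k)}\right)\right|. \tag{2.18} \]
In particular, $f$ is the determinant of the system (2.17). A solution with $\tau_0=0$ has $\hat\alpha(0)=F(0)=0$, so it is trivial by lemma 2.1 and (2.8). Therefore $f\ne0$.

The second matrix in (2.18) is the first minus the rank-one matrix with entries $C_j/\{y_j^*(1-\rho y_k)\}$. Hence the solution of (2.17) with $\tau_0=1$ satisfies $1+\sum_k\tau_k/(1-\rho y_k)=g/f$. Since $\lambda(0)=\lambda(1/\rho)=0$, lemma 2.1 and (2.8) give
\[ \frac{u_0^{[N]}}{u_0}=\frac{F(1/\rho)}{F(0)}=\frac{R(1/\rho)}{R(0)}\,\frac gf=\Gamma\,\frac gf. \]
Finally, $|\Gamma(y_j)|=1$ by (2.10). \qedbox

\noindent{\bf Remark 2.1.} An odd number of solitons is covered by adding the idle index $y_e=-\kappa(\rho+\rho_1)$, which we use in the first step. Its modulus exceeds all the other $\eta_j$, so it does not change (2.15). Its seed equals $\sgn y_e$ at the origin, and $\rho-1/y_e=\rho_1$.

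\section*{3. Completeness of the $N$-soliton solutions and its proof}

In this section we state the main result and prove its first part. A dark and a bright soliton with nearly equal velocities can be added to a solution so as to change it only slightly. We show that such changes generate a dense set of directions.

\subsection*{\it 3.1. Main result}

Let $P$ be a set of admissible parameters with pairwise distinct velocities. Let ${\cal S}(P)$ be the set of all solutions (1.3) with $N\ge0$, distinct $p_1,\dots,p_N\in P$ and arbitrary real $\theta_{j0}$.

The {\it alternation number} $m(P)\in\{0,1,\dots,\infty\}$ is the supremum of the lengths of finite sequences in $P$ whose speeds $|c_j|$ decrease and whose types are bright, dark, bright, dark, and so on. In particular, $m(P)=0$ if all solitons are dark.

\medskip
\noindent{\bf Theorem 3.1.} {\it
\begin{enumerate}[{\rm(a)}]
\item Suppose that $m(P)=\infty$. Let $u$ be any $C^\infty$ solution of (1.1) on a rectangle $Q=[x_0,x_1]\times[t_0,t_1]$, and let $k\ge0$. Then $u$ is a limit in $C^k(Q)$ of elements of ${\cal S}(P)$. Consequently, the closure of ${\cal S}(P)$ in $C^\infty({\mathbb R}^2)$ is the set of all smooth solutions of (1.1).
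\item Suppose that $m=m(P)<\infty$. Then every $u\in{\cal S}(P)$ satisfies
\[ |u(x,t)|\le\rho_m+m(\rho+\rho_1), \tag{3.1} \]
and this constant is the best one depending only on $\rho$, $\kappa$ and $m$. Each derivative of $u$ is bounded on ${\mathbb R}^2$ by a constant depending only on $\rho$, $\kappa$, $m$ and its order. Consequently, the closure of ${\cal S}(P)$ in $C^\infty({\mathbb R}^2)$ is compact.
\end{enumerate}}

\noindent Here $C^\infty({\mathbb R}^2)$ carries the topology of locally uniform convergence of all derivatives. Part (b) is proved in section 4.

\medskip
\noindent{\bf Remark 3.1.} Part (a) assumes no boundary condition, smallness or analyticity. It applies, for example, to solutions containing radiation, to solitons on the zero background, and to rogue waves on an unstable plane wave [17]. The velocities used for the approximation may be confined to an arbitrarily short interval.

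\subsection*{\it 3.2. Notation and basic facts}

A translation maps ${\cal S}(P)$ to itself up to a fixed unimodular factor, and (1.1) is invariant under such factors. We may therefore take $Q=[0,L]\times[0,L']$. The {\it data} of a solution $u$ are $d=(q,v)$, where $q(x)=u_x(x,0)$ and $v(t)=u(0,t)$. They belong to the real Banach space
\[ {\cal B}=C^k([0,L];{\mathbb C})\times C^k([0,L'];{\mathbb C}). \]

The matrix $U$ involves only $u_x$, and $V$ involves only $u$. For any $d\in\cal B$ we can thus define $\Phi$ on the two segments by $\Phi_x=U\Phi$ and $\Phi_t=V\Phi$, with $\Phi=I$ at the origin. As a pair of $C^{k+1}$ functions, $\Phi$ is smooth in $(d,\zeta)$ and holomorphic in $\zeta\ne0$. For a traceless matrix $A$, write
\[ M=\Phi A\Phi^{-1}=\begin{pmatrix}\ii a&b\\ \tilde b&-\ii a\end{pmatrix}. \]
The equations $M_x=[U,M]$ and $M_t=[V,M]$ read
\[ b_x=\ii\zeta^2b-2\ii\zeta qa,\qquad \tilde b_x=-\ii\zeta^2\tilde b+2\ii\zeta q^*a,\qquad a_x=-\ii\zeta(q\tilde b-q^*b), \tag{3.2a} \]
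\[ \begin{gathered}
b_t=-\ii(\zeta^{-2}+2|v|^2)b+2\zeta^{-1}va,\qquad \tilde b_t=\ii(\zeta^{-2}+2|v|^2)\tilde b+2\zeta^{-1}v^*a,\\
a_t=\zeta^{-1}(v\tilde b+v^*b).
\end{gathered} \tag{3.2b} \]
If $\zeta>0$ and $A\in su(1,1)$, then $a$ is real and $\tilde b=b^*$. In this case we define a smooth vector field on $\cal B$ by
\[ X_A(\zeta):\ d\longmapsto\bigl(b_x(x,0),\,b(0,t)\bigr). \tag{3.3} \]

Let $\Sigma\subset\cal B$ be closed and nonempty. A smooth vector field $X$ is {\it tangent} to $\Sigma$ if ${\rm dist}(d+hX(d),\Sigma)=o(h)$ as $h\to0$ for every $d\in\Sigma$. We use two standard theorems.
\begin{enumerate}[(i)]
\item (Brezis [22], Martin [23].) If a locally Lipschitz vector field on a Banach space is tangent to a closed set, then its local flow preserves that set.
\item (Ekeland [24].) If $H$ is continuous and bounded below on $\Sigma$, there is $d\in\Sigma$ such that $H(d')\ge H(d)-\frac12\|d'-d\|$ for all $d'\in\Sigma$.
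\end{enumerate}
Applying (i) to compositions and commutators of flows shows that the smooth tangent fields form a real Lie algebra, with $[X,Y]=DY\cdot X-DX\cdot Y$.

\medskip
\noindent{\bf Lemma 3.1.} {\it Let $u^{(n)}$ and $u$ be smooth solutions of (1.1) on $Q$. If the data of $u^{(n)}$ converge to those of $u$ in $\cal B$, then $u^{(n)}\to u$ in $C^k(Q)$.}

\medskip
\noindent{\bf Proof.} Regard (1.1) as a linear equation in $t$ for $u_x$. Its integrating factor is unimodular, so every solution satisfies
\[ |u_x|\le|q|+\int_0^t|u|\,dt',\qquad |u|\le|v|+\int_0^x|u_x|\,dx'. \]
Taking suprema with the weight $\ee^{-2(x+t)}$ bounds $u$ and $u_x$ in terms of the data. The differences $u^{(n)}-u$ and $u^{(n)}_x-u_x$ then satisfy linear integral inequalities with uniformly bounded coefficients. The weight $\ee^{-C(x+t)}$, with $C$ large, shows that they tend to zero uniformly.

Suppose that the derivatives of $u^{(n)}$ and $u^{(n)}_x$ of order at most $j<k$ converge uniformly. By (1.1), so do all those of order $j+1$, except possibly $\partial_t^{j+1}u^{(n)}$ and $\partial_x^{j+1}u_x^{(n)}$. The first is obtained from the data by integrating $\partial_t^{j+1}u_x^{(n)}$ in $x$. The second satisfies a linear differential equation in $t$ whose coefficient, forcing term and initial value converge. The lemma follows by induction. \qedbox

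\subsection*{\it 3.3. Dark-bright pairs and their commutators}

Assume that $m(P)=\infty$. Then there is a point $\eta_*\in[1/\xi_+,1/\xi_-]$ at which the values $\eta_j$ of both types accumulate from the same side. Otherwise, compactness would divide this interval into finitely many points and subintervals, each containing only one type, and $m(P)$ would be finite.

It suffices to prove (a) for a subset of $P$. We may thus assume that $P$ is a sequence with alternating types whose values $\eta^{(n)}$ tend strictly monotonically to $\eta_*$. Let $\Sigma$ be the closure in $\cal B$ of the data of the solutions $u_N\in{\cal S}(P)$ with $N$ even.

\medskip
\noindent{\bf Lemma 3.2.} {\it For every $A\in su(1,1)$, the field $X_A(\eta_*)$ is tangent to $\Sigma$.}

\medskip
\noindent{\bf Proof.} Let $u=u_N\in{\cal S}(P)$ with $N$ even. Denote by $\ee^{\ii\vartheta(x,t;\eta,\phi)}$ the seed for $u$ at $\eta$ with $\vartheta=\phi$ at the origin. Fix real numbers $\phi$ and $h\ne0$, and put
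\[ \eta=\eta^{(n)},\qquad \eta'=\eta^{(n+1)},\qquad s=\ee^{\ii\vartheta(x,t;\eta,\phi)},\qquad s'=\ee^{\ii\vartheta(x,t;\eta',\phi+(\eta'-\eta)/h)}. \]
By (2.6) and (2.7), the two-fold transform of $u$ is
\[ u^{(n)}=u-\frac{(\eta'^2-\eta^2)ss'}{\eta\eta'(\eta's'-\eta s)}. \]
As $n\to\infty$, it converges in $C^\infty(Q)$ to
\[ u-\frac{2h\,\ee^{\ii\vartheta}}{\eta_*\{h+\ii\eta_*(h\vartheta_\eta+\vartheta_\phi)\}}, \tag{3.4} \]
where $\vartheta$ and its derivatives are evaluated at $(\eta_*,\phi)$.

We claim that the data of (3.4) belong to $\Sigma$. By proposition 2.2, $\Gamma u$ is an $N$-fold transform of the plane wave, with matrix $\cal T$. The functions $\Gamma s$ and $\Gamma s'$ are seeds for it. For large $n$, therefore, $\Gamma u^{(n)}$ is an $(N+2)$-fold transform of the plane wave. Its last two seeds are the preimages of $\Gamma s$ and $\Gamma s'$ under ${\cal T}(\eta)$ and ${\cal T}(\eta')$.

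Since ${\cal T}(\eta_*)$ is invertible, the values of these two seeds at the origin have a common limit $s_*$, which depends bijectively on $\ee^{\ii\phi}$. Exclude for the moment the at most two values of $\ee^{\ii\phi}$ for which $\Delta(s_*,\eta_*)=0$. For large $n$, the left-hand sides of (2.15) for both new indices then equal the fixed sign of $\Delta(s_*,\eta_*)$. The new solitons have opposite types, so both right-hand sides equal
\[ \epsilon^{(n)}\sgn(\eta'-\eta)\prod_{j=1}^N\sgn(\eta_j-\eta_*). \]
This sign alternates with $n$. Thus (2.15) holds for the new indices for all large $n$ of one parity. It continues to hold for the old indices, because $\eta$ and $\eta'$ lie on the same side of each $\eta_j$.

For these $n$, proposition 2.2 gives $u^{(n)}=\Gamma(y)\Gamma(y')u_{N+2}$, where $u_{N+2}\in{\cal S}(P)$ and $y,y'$ are the new parameters. By (2.11), $y'-y^*\to0$, and hence $\Gamma(y)\Gamma(y')\to1$. This proves the claim for the values of $\phi$ not excluded.

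Next write $(\psi,\psi^*)^T=\Phi\,(\ee^{\ii\phi/2},\ee^{-\ii\phi/2})^T$. Then $\ee^{\ii\vartheta}=\psi/\psi^*$, and $\det\Phi=1$ gives $\vartheta_\phi=|\psi|^{-2}>0$. The denominator in (3.4) is therefore nonzero for all real $h$, including $h=0$. On the two segments, (3.4) defines a map ${\cal D}_{h,\phi}:{\cal B}\to{\cal B}$ which is smooth in $(d,h,\phi)$. By the claim and continuity, ${\cal D}_{h,\phi}\Sigma\subset\Sigma$ for all $h$ and $\phi$.

For small $h$, (3.4) equals $u+2\ii h\psi^2/\eta_*^2+O(h^2)$. In other words,
\[ {\cal D}_{h,\phi}(d)=d+\frac{2h}{\eta_*^2}X_{A_\phi}(\eta_*)(d)+O(h^2),\qquad
A_\phi=\ii\begin{pmatrix}-1&\ee^{\ii\phi}\\-\ee^{-\ii\phi}&1\end{pmatrix}. \]
The matrices $A_\phi$ span $su(1,1)$, which completes the proof. \qedbox

\noindent{\bf Lemma 3.3.} {\it For all $n\ge0$ and $A\in su(1,1)$, the field $\partial_\zeta^nX_A(\eta_*)$ is tangent to $\Sigma$.}

\medskip
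\noindent{\bf Proof.} Let the superscripts d and o denote diagonal and off-diagonal parts. We first show that, for distinct $\zeta,\mu>0$,
\[ [X_A(\zeta),X_B(\mu)]=\frac{\zeta\mu}{\zeta^2-\mu^2}
\left\{X_{[A,\,\zeta B^{\rm d}+\mu B^{\rm o}]}(\zeta)-X_{[\mu A^{\rm d}+\zeta A^{\rm o},\,B]}(\mu)\right\}. \tag{3.5} \]
Let $\delta$ denote the derivative along $X_A(\zeta)$, so that $\delta q=b_x$ and $\delta v=b$. Put
\[ W=\frac{\zeta\mu}{\zeta^2-\mu^2}(\mu M^{\rm d}+\zeta M^{\rm o}). \]
By (3.2), the first rows of $W_x-[U(\mu),W]$ and $W_t-[V(\mu),W]$ are
\[ (0,\ \mu b_x),\qquad \bigl(-\ii(vb^*+v^*b),\ \ii b/\mu\bigr). \]
These two elements of $su(1,1)$ are thus $\delta U(\mu)$ and $\delta V(\mu)$. It follows that $\delta\Phi(\mu)=W\Phi(\mu)-\Phi(\mu)W_0$, where $W_0$ is the value of $W$ at the origin.

For $M'=\Phi(\mu)B\Phi(\mu)^{-1}$, with entries $a'$ and $b'$, we obtain
\[ \delta M'=[W,M']-\Phi(\mu)[W_0,B]\Phi(\mu)^{-1},\qquad
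[W,M']_{12}=\frac{2\ii\zeta\mu(\mu ab'-\zeta a'b)}{\zeta^2-\mu^2}. \]
The last expression is unchanged by the exchange $(\zeta,A)\leftrightarrow(\mu,B)$, so it cancels in the bracket. The remaining terms give (3.5).

Take $B$ off-diagonal and put $C=[A,B]$. For diagonal and off-diagonal $A$, respectively, the right-hand side of (3.5) is
\[ \frac{\zeta\mu^2}{\zeta+\mu}\,\frac{X_C(\zeta)-X_C(\mu)}{\zeta-\mu},\qquad
\frac{\zeta\mu}{\zeta+\mu}\,\frac{\mu X_C(\zeta)-\zeta X_C(\mu)}{\zeta-\mu}. \]
Set $\mu=\eta_*$ and differentiate $n$ times at $\zeta=\eta_*$. In both cases
\[ [\partial_\zeta^nX_A(\eta_*),X_B(\eta_*)]-\frac{\eta_*^2}{2(n+1)}\,\partial_\zeta^{n+1}X_C(\eta_*) \]
is a real linear combination of the fields $\partial_\zeta^jX_C(\eta_*)$ with $j\le n$. The matrices $C$ obtained in this way span $su(1,1)$. The assertion follows by induction from lemma 3.2. \qedbox

\subsection*{\it 3.4. Completeness of the squared eigenfunctions}

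We now show that the fields of lemma 3.3 span a dense subspace at every point of $\cal B$.

\medskip
\noindent{\bf Lemma 3.4.} {\it Let $E=C^k([0,L];{\mathbb C}^2)$ and $(KY)(x)=k_1(x)\int_0^xk_2^TY\,dx'$, where $k_1,k_2\in E$. Let $C$ be a $C^k$ matrix function. Then $I+K$ is invertible on $E$, and the solutions of
\[ Y'=\ii\Lambda\sigma_3(I+K)Y+CY,\qquad \Lambda\in{\mathbb C}\setminus\{0\}, \tag{3.6} \]
span a dense subspace of $E$.}

\medskip
\noindent{\bf Proof.} The operator $K$ is compact, and $I+K$ is injective by Gronwall's inequality. Hence $I+K$ is invertible.

Let $\ell\in E'$ annihilate all solutions of (3.6), and fix $\chi\in E$. Add $\chi$ to the right-hand side of (3.6), and let $Z(\Lambda)$ be the solution which vanishes at $x=0$. Picard iteration and differentiation of the equation show that $Z$ is an entire $E$-valued function of exponential type. For $\Lambda\ne0$, every solution $Y$ of this inhomogeneous equation satisfies $\ell(Y)=\ell(Z(\Lambda))$. We choose a convenient $Y$ on the four rays $|\re\Lambda|=|\im\Lambda|$.

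Fix a bounded componentwise extension operator from $E$ to $C^k$ functions supported in a fixed compact subset of $\mathbb R$. Let $G_\Lambda\chi$ be the restriction to $[0,L]$ of the bounded solution on $\mathbb R$ of $Y'-\ii\Lambda\sigma_3Y=\chi$, with $\chi$ so extended. Each component of $-\ii\Lambda\sigma_3G_\Lambda$ is a convolution with a one-sided exponential of integral $1$, $L^1$ norm $\sqrt2$ and width $O(|\Lambda|^{-1})$. These operators are therefore uniformly bounded, and they tend strongly to $I$ as $\Lambda\to\infty$ on the rays.

Because $K$ is compact, it follows that
\[ I-\ii\Lambda\sigma_3G_\Lambda K-G_\Lambda C\longrightarrow I+K \]
in operator norm. For large $\Lambda$ we can thus solve $Y=G_\Lambda(\ii\Lambda\sigma_3KY+CY+\chi)$. This $Y$ satisfies the inhomogeneous equation, and so
\[ \Lambda\,\ell(Z(\Lambda))=\ell(\Lambda Y)\longrightarrow\ii\,\ell\bigl((I+K)^{-1}\sigma_3\chi\bigr). \tag{3.7} \]
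In particular, $\ell(Z(\Lambda))\to0$ on the four rays. By the Phragm\'en-Lindel\"of and Liouville theorems, it vanishes identically. The limit in (3.7) is then zero for every $\chi$, so $\ell=0$. \qedbox

\noindent{\bf Lemma 3.5.} {\it For every $d\in\cal B$, the real span of the vectors $\partial_\zeta^nX_A(\eta_*)(d)$, with $n\ge0$ and $A\in su(1,1)$, is dense in $\cal B$.}

\medskip
\noindent{\bf Proof.} Write a continuous real functional which annihilates these vectors as
\[ \ell_1(\delta q,\delta q^*)+\ell_2(\delta v,\delta v^*), \]
with $\ell_1$ and $\ell_2$ complex linear. Put $Y=(b,\tilde b)^T$. The function $\ell_1(Y_x)+\ell_2(Y)$ is holomorphic in $\zeta\ne0$ and complex linear in $A$. It therefore vanishes for all $\zeta\ne0$ and all traceless $A$. Its first term is entire in $\zeta$ and vanishes at $\zeta=0$, while its second term is entire in $1/\zeta$. By the Laurent expansion, the two terms vanish separately.

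Take $A$ off-diagonal. At the origin, $a$ is then zero and $Y$ is arbitrary. Eliminating $a$ from (3.2a) gives (3.6) with
\[ \Lambda=\zeta^2,\qquad C=0,\qquad KY=2\ii\begin{pmatrix}q\\q^*\end{pmatrix}\int_0^x(qY_2-q^*Y_1)\,dx'. \]
Eliminating it from (3.2b) gives (3.6) with
\[ \Lambda=-\zeta^{-2},\qquad C=-2\ii|v|^2\sigma_3,\qquad KY=2\ii\begin{pmatrix}v\\-v^*\end{pmatrix}\int_0^t(vY_2+v^*Y_1)\,dt'. \]
In the first case, lemma 3.4 yields $\ell_1\circ\sigma_3(I+K)=0$, and hence $\ell_1=0$. In the second case it yields $\ell_2=0$. \qedbox

\subsection*{\it 3.5. Proof of theorem 3.1(a)}

Let $d_*\in\cal B$. Apply Ekeland's principle to $H(d)=\|d-d_*\|$, and let $d\in\Sigma$ be the resulting point. Suppose that $D=H(d)>0$.

By lemmas 3.3 and 3.5, there is a tangent field $X$ with $\|X(d)-(d_*-d)\|\le D/4$. Choose $d_h\in\Sigma$ with $d_h=d+hX(d)+o(h)$ as $h\to+0$. Then
\[ H(d_h)\le D-\tfrac34Dh+o(h). \]
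On the other hand, Ekeland's inequality gives
\[ H(d_h)\ge D-\tfrac12\|d_h-d\|\ge D-\tfrac58Dh+o(h). \]
These estimates are incompatible, so $d_*=d\in\Sigma$. Thus $\Sigma=\cal B$, and lemma 3.1 gives the approximation on $Q$.

For a solution on ${\mathbb R}^2$, take a diagonal sequence as $Q$ and $k$ increase. Conversely, a limit of solutions in $C^\infty({\mathbb R}^2)$ is a solution. \qedbox

\section*{4. Properties of the soliton solutions}

In this section we compute the maximal amplitude of (1.3) and prove theorem 3.1(b). We number the solitons by decreasing speed, so that $\xi_1>\dots>\xi_N$, where $\xi_j=\sqrt{\kappa c_j}$.

\subsection*{\it 4.1. Maximal amplitude}

For a subset $J=\{j_1<\dots<j_n\}$ of $\{1,\dots,N\}$, put
\[ A_J=\rho_n+\sum_{l=1}^n(-1)^l\epsilon_{j_l}\xi_{j_l},\qquad A_\emptyset=\rho. \tag{4.1} \]

\noindent{\bf Theorem 4.1.} {\it For any admissible $p_1,\dots,p_N$ with distinct velocities,
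\[ \sup_{x,\,t,\,\theta_{10},\dots,\theta_{N0}}|u_N(x,t)|=\max_J|A_J|. \tag{4.2} \]}

\noindent{\bf Proof.} We use induction on $N$, the case $N=0$ being trivial. Since $|u_N|$ depends only on the $|z_j|$, we may set $x=t=0$.

Put $e_j=(-1)^{j-1}\epsilon_j$. By proposition 2.2 and remark 2.1, as $\theta_{j0}$ varies, the value $s_j$ of the $j$th seed runs over the open arc $e_j\Delta(s_j,\eta_j)>0$. Since $|\re y_j|<\eta_j$, this arc contains $e_j$ and does not contain $-e_j$. Let $\Omega$ be the product of the $N$ arcs. From (2.7) and remark 2.1,
\[ |u_N(0,0)|=|Z|,\qquad Z=\rho_N-\sum_{j=1}^N\xi_jw_j, \tag{4.3} \]
where $w_j$ is $\hat s_j$ or $\hat s_j^*$. By (2.6), the map $(s_j)\mapsto(w_j)$ is a triangular diffeomorphism of the $N$-torus which fixes every point of $\{\pm1\}^N$. In particular, $Z=A_{\{1,\dots,N\}}$ at the point $(e_j)\in\Omega$.

Consider a face of $\Omega$ on which one seed $s_j$ is an endpoint of its arc. Then $r_j=0$ or $r_j=\infty$, and the second case reduces to the first on replacing $y_j$ by $y_j^*$. So the index $j$ is idle, and the sign rules for the other indices are unchanged. By proposition 2.2, the values of $|Z|$ on this face are exactly those of $|u_{N-1}|$ with the $j$th soliton omitted. By induction, the maximum of $|Z|$ on $\partial\Omega$ is the maximum of $|A_J|$ over proper subsets $J$. It is at least $\rho$.

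Suppose that the maximum over $\overline\Omega$ is attained in $\Omega$. There $Z\ne0$. Differentiating $|Z|^2$ with respect to $\arg w_j$ shows that every $w_j$ is a real multiple of $Z$. By (4.3), so is $\rho_N\ne0$. Hence $Z$ is real and all $w_j=\pm1$. It follows that $(s_j)\in\{\pm1\}^N\cap\Omega$, that is, $(s_j)=(e_j)$. This proves (4.2). \qedbox

For $N=1$, the values $|\rho_1\mp\xi_1|$ are the moduli at the centers of the dark and bright solitons found in [5]. For $N=2$, the order of the types matters. A bright soliton overtaking a dark one gives $A_{\{1,2\}}=\rho+\xi_1+\xi_2$, whereas the opposite order gives $\rho-\xi_1-\xi_2$.

\medskip
\noindent{\bf Remark 4.1.} Iterating the first relation in (2.5), and using $\kappa\rho+y_e=-\kappa\rho_1$ for odd $N$, gives
\[ |u_{N,x}(0,0)|=\Bigl|(-1)^N\kappa\rho_N+\sum_j\eta_jw_j\Bigr|,\qquad w_j=\hat s_j\prod_{i<j}\hat s_i^{\,2}. \]
These $w_j$ again define a triangular diffeomorphism which fixes $\{\pm1\}^N$. The same proof therefore yields
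\[ \sup|u_{N,x}|=\max_J\Bigl|(-1)^n\kappa\rho_n-\sum_{l=1}^n(-1)^l\epsilon_{j_l}\eta_{j_l}\Bigr|. \tag{4.4} \]
At each fixed time, the dark $N$-soliton solution of the derivative NLS equation on a plane wave of amplitude $|\kappa|\rho$ has modulus $|u_{N,x}|$, with shifted positions [5, proposition 3.1]. Thus (4.4) is also the maximal amplitude of that solution.

\subsection*{\it 4.2. Proof of the bound (3.1)}

Fix $J$, and put $S_0=0$ and $S_l=\sum_{i\le l}(-1)^i\epsilon_{j_i}$. Deleting two adjacent equal signs from $\epsilon_{j_1},\dots,\epsilon_{j_l}$ does not change $S_l$. After all such deletions, an alternating sequence of some length $r$ remains. If it starts with a bright soliton, then $S_l=r\le m$. If it starts with a dark one, then $S_l=-r$ and $r-1\le m$. Hence
\[ -m-1\le S_l\le m. \tag{4.5} \]

Put $\xi_{j_0}=\xi_+$ and $\xi_{j_{n+1}}=\xi_-$. Since $S_n$ and $n$ have the same parity, summation by parts gives
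\[ A_J=\sum_{l=0}^n\left(S_l+\tfrac12\right)(\xi_{j_l}-\xi_{j_{l+1}})+G(S_n),\qquad
G(S)=\rho_S+S\xi_--\tfrac12(\xi_+-\xi_-). \]
We have $|\rho_{S+1}-\rho_S|=\xi_-$ and $\rho_{S+1}+\rho_S=\xi_+$. The function $G$ is therefore nondecreasing on the integers, and $G(-1-S)=-G(S)$. By (4.5),
\[ |A_J|\le\left(m+\tfrac12\right)(\xi_+-\xi_-)+G(m)=\rho_m+m\xi_+. \]
Together with theorem 4.1, this proves (3.1).

If $J$ is an alternating sequence of length $m$ which starts with a bright soliton, then $A_J=\rho_m+\sum_{j\in J}\xi_j$. Letting all $\xi_j$ tend to $\xi_+$ shows that (3.1) is sharp for every prescribed finite sequence of types. \qedbox

In particular, no collision of dark solitons rises above the background. No collision of bright solitons, however many, exceeds $\rho+2\rho_1$, which is the peak of the fastest algebraic soliton in [5].

\subsection*{\it 4.3. Bounds for the derivatives}

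The argument uses a polynomial which removes the sign changes of a sequence of residues, a device from the theory of definitizable operators [25].

Add an idle index if necessary so that $N$ is even. Let $u=u_0^{[N]}$, which differs from the given element of ${\cal S}(P)$ by a unimodular constant. Put
\[ M={\cal T}\,\ee^{\ii\theta\sigma_3/2}M_0\,\ee^{-\ii\theta\sigma_3/2}\,{\cal T}^{-1}
=\begin{pmatrix}\ii a(\lambda)&\zeta\hat b(\lambda)\\ \zeta\hat b(\lambda^*)^*&-\ii a(\lambda)\end{pmatrix}. \]
By (2.12) and proposition 2.1, $M_x=[U,M]$ and $M_t=[V,M]$. The functions $a$ and $\hat b$ are rational, with at most simple poles at the $\lambda_j$, and $a$ is real on the real axis. Moreover, $a(0)=-\kappa/2$, and at infinity $a=\lambda/2+O(1)$ and $\hat b=O(1)$. The equations (3.2) for $b=\zeta\hat b$, with $q=u_x$ and $v=u$, then give
\[ \hat b(0)=\ii\kappa u,\qquad \hat b(\infty)=u_x. \tag{4.6} \]
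For $\lambda<0$, the identity $\det M=\det M_0$ reads
\[ a^2+|\lambda||\hat b|^2=\tfrac14(\lambda-\kappa)^2+\kappa^2\rho^2|\lambda|. \tag{4.7} \]

Next we compute the residues. With $\alpha_j=\alpha(\lambda_j)$, the matrix ${\cal T}(\eta_j)$ and its adjugate are
\[ (\alpha_j,\,-\alpha_j^*s_j^*)^T(1,\,-s_j),\qquad (s_j,\,1)^T(\alpha_j^*s_j^*,\,\alpha_j). \]
At $\zeta=\eta_j$ we also have
\[ (1,-s_j)\,\ee^{\ii\theta\sigma_3/2}M_0\,\ee^{-\ii\theta\sigma_3/2}(s_j,1)^T=2\ii\kappa\rho s_j\Delta(s_j,\eta_j). \]
The residues $a_j$ and $b_j$ of $a$ and $\hat b$ at $\lambda_j$ therefore satisfy
\[ a_j=\frac{2\kappa\rho|\alpha_j|^2\Delta(s_j,\eta_j)}{\prod_{k\ne j}(\lambda_j-\lambda_k)},\qquad |b_j|=\xi_j|a_j|. \tag{4.8} \]
They vanish for an idle index. For the other indices, the sign rule (2.15) gives $\kappa\epsilon_ja_j\le0$.

The sequence $(\epsilon_j)$ changes sign at most $m$ times. Choose a monic polynomial $\pi(\lambda)$ of degree at most $m$ with one zero between $\lambda_j$ and $\lambda_{j+1}$ at each sign change, and no other zeros. Then all nonzero numbers $\pi(\lambda_j)a_j$ have the same sign. Write
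\[ \pi a=\pi_1+\sum_j\frac{\pi(\lambda_j)a_j}{\lambda-\lambda_j},\qquad
\pi\hat b=\pi_2+\sum_j\frac{\pi(\lambda_j)b_j}{\lambda-\lambda_j}, \tag{4.9} \]
where $\pi_1$ and $\pi_2$ are polynomials of degree at most $m+1$. All the $\lambda_j$ and all zeros of $\pi$ lie in $[\xi_+^{-2},\xi_-^{-2}]$. In what follows, the bounds depend only on $\rho$, $\kappa$, $m$ and the order of differentiation.

By (4.7), $\pi a$ and $\pi\hat b$ are bounded at $\lambda=-1,\dots,-(m+3)$. The divided difference of $\pi a$ at these points annihilates $\pi_1$, and its absolute value is
\[ \sum_j\frac{|\pi(\lambda_j)a_j|}{\prod_{l=1}^{m+3}(\lambda_j+l)}. \]
Hence $\sum_j|\pi(\lambda_j)a_j|$ is bounded, and by (4.8) so is $\sum_j|\pi(\lambda_j)b_j|$. Interpolation in (4.9) at the same points now bounds the coefficients of $\pi_1$ and $\pi_2$. Consequently, $a$ and $\hat b$ are bounded on the circles $|\lambda|=\frac12\xi_+^{-2}$ and $|\lambda|=2\xi_-^{-2}$, uniformly in $(x,t)$.

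By (4.6), $\ii\kappa u$ and $u_x$ are the mean values of $\hat b$ on these two circles. Suppose that the $(x,t)$-derivatives of $M$ of order at most $j$ are bounded on both circles. Then the same derivatives of $u$ and $u_x$ are bounded. The equations $M_x=[U,M]$ and $M_t=[V,M]$ then bound the derivatives of $M$ of order $j+1$. By induction, all derivatives of $u$ are bounded. The Arzel\`a-Ascoli theorem completes the proof of theorem 3.1(b). \qedbox

\section*{5. Concluding remarks}

The $N$-soliton formula of [4, 5], on a single stable plane wave, approximates every smooth solution of the FL equation. Whether a subfamily does so is decided by the sign rule (2.15). With finitely many alternations between dark and bright solitons, compactness holds as in the theorem of Lundina and Marchenko [11]. With infinitely many, the closure is the whole set of solutions. There is no intermediate case.

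The proof of completeness gives no rate of convergence. The bound (3.1) shows only that approximating a solution of large amplitude $A$ requires at least about $A/(\rho+\rho_1)$ alternations. It would be useful to have an upper estimate for the number of solitons needed for a given accuracy, and to know whether a similar alternative holds for the multi-component solutions of [6, 7].

\section*{References}
\begin{enumerate}[{[1]}]
\item Fokas A S 1995 On a class of physically important integrable equations {\it Physica D} {\bf 87} 145-150
\item Lenells J 2009 Exactly solvable model for nonlinear pulse propagation in optical fibers {\it Stud. Appl. Math.} {\bf 123} 215-232
\item Lenells J and Fokas A S 2009 On a novel integrable generalization of the nonlinear Schr\"odinger equation {\it Nonlinearity} {\bf 22} 11-27
\item Vekslerchik V E 2011 Lattice representation and dark solitons of the Fokas-Lenells equation {\it Nonlinearity} {\bf 24} 1165-1175
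\item Matsuno Y 2012 A direct method of solution for the Fokas-Lenells derivative nonlinear Schr\"odinger equation: II. Dark soliton solutions {\it J. Phys. A: Math. Theor.} {\bf 45} 475202
\item Ling L, Feng B-F and Zhu Z 2018 General soliton solutions to a coupled Fokas-Lenells equation {\it Nonlinear Anal. Real World Appl.} {\bf 40} 185-214
\item Matsuno Y 2019 Multisoliton formulas for the multi-component Fokas-Lenells equation with nonzero boundary conditions, arXiv:1912.06755
\item Zhao Y and Fan E 2019 Inverse scattering transformation for the Fokas-Lenells equation with nonzero boundary conditions, arXiv:1912.12400
\item M\"uller-Hoissen F and Ye R 2025 Miura transformation in bidifferential calculus and a vectorial Darboux transformation for the Fokas-Lenells equation, arXiv:2504.12822
\item Feng B-F, Tang W and Yu G-F 2026 Asymptotic analysis of $N$-elliptic localized solutions for the Fokas-Lenells equation, arXiv:2607.06409
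\item Lundina D Sh and Marchenko V A 1993 Compactness of the set of multisoliton solutions of the nonlinear Schr\"odinger equation {\it Russian Acad. Sci. Sb. Math.} {\bf 75} 429-443
\item Marchenko V A 1991 The Cauchy problem for the KdV equation with non-decreasing initial data, in {\it What is Integrability?} ed V E Zakharov (Berlin: Springer)
\item Gesztesy F, Karwowski W and Zhao Z 1992 Limits of soliton solutions {\it Duke Math. J.} {\bf 68} 101-150
\item Gassot L and G\'erard P 2026 Infinite-order multisoliton solutions to the Benjamin-Ono equation and soliton resolution, arXiv:2603.15419
\item Steudel H 2003 The hierarchy of multi-soliton solutions of the derivative nonlinear Schr\"odinger equation {\it J. Phys. A: Math. Gen.} {\bf 36} 1931-1946
\item Xu S, He J and Wang L 2011 The Darboux transformation of the derivative nonlinear Schr\"odinger equation {\it J. Phys. A: Math. Theor.} {\bf 44} 305203
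\item He J, Xu S and Porsezian K 2012 Rogue waves of the Fokas-Lenells equation {\it J. Phys. Soc. Jpn.} {\bf 81} 124007
\item Terng C-L and Uhlenbeck K 2000 B\"acklund transformations and loop group actions {\it Commun. Pure Appl. Math.} {\bf 53} 1-75
\item Kaup D J 1976 Closure of the squared Zakharov-Shabat eigenstates {\it J. Math. Anal. Appl.} {\bf 54} 849-864
\item Bertola M and Tovbis A 2017 Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation {\it Commun. Math. Phys.} {\bf 354} 525-547
\item Wright III O C 2020 Maximal amplitudes of hyperelliptic solutions of the derivative nonlinear Schr\"odinger equation {\it Stud. Appl. Math.} {\bf 144}
\item Brezis H 1970 On a characterization of flow-invariant sets {\it Commun. Pure Appl. Math.} {\bf 23} 261-263
\item Martin R H Jr 1973 Differential equations on closed subsets of a Banach space {\it Trans. Amer. Math. Soc.} {\bf 179} 399-414
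\item Ekeland I 1974 On the variational principle {\it J. Math. Anal. Appl.} {\bf 47} 324-353
\item Langer H 1982 Spectral functions of definitizable operators in Krein spaces, in {\it Functional Analysis} (Lecture Notes in Mathematics vol 948) (Berlin: Springer) 1-46
\end{enumerate}

\end{document}
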